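# Non-topological obstructions to the approximation of Sobolev maps on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a Riemannian domain, topology alone decides whether a Sobolev map into a compact manifold is a strong limit of smooth maps. We show that this is false for horizontal Sobolev spaces on Carnot groups of step two, among them the quaternionic Heisenberg groups. For every $p\ge 2$ we construct a $W^{1,p}$ map from a compact quotient of such a group into a compact aspherical manifold that cannot be approximated by smooth maps, although its only singularity is a topologically removable point. For every $p\ge 8$ the same happens on a ball, where every Sobolev map lifts to the contractible universal cover of the target. The obstruction is a real-valued flux, and it also occurs for maps into spheres.

## 1. Introduction

Let $\mathcal N$ be a compact connected Riemannian manifold without boundary, isometrically embedded in $\mathbb R^\nu$, and let $1\le p<\infty$. Given vector fields $X_1,\dots,X_m$ on an open set or a compact manifold $\Omega$, one writes $\nabla u=(X_1u,\dots,X_mu)$ and considers the space
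$$
W^{1,p}(\Omega;\mathcal N)=\bigl\{u\in L^p(\Omega;\mathbb R^\nu): \nabla u\in L^p \text{ and } u\in\mathcal N \text{ almost everywhere}\bigr\}.
$$
The coordinate fields of $\mathbb R^m$ give the classical setting for harmonic maps. The horizontal fields of a Carnot group give the setting for subelliptic harmonic maps [14, 19]. We denote by $H^{1,p}(\Omega;\mathcal N)$ the strong closure of the smooth maps in $W^{1,p}(\Omega;\mathcal N)$. It contains every continuous map of that space.

In the classical case, $H^{1,p}=W^{1,p}$ when $p\ge m$ by a theorem of Schoen and Uhlenbeck [22]. Below this exponent the answer is due to Bethuel [1]:

**Theorem 1.1.** *Let $\mathbb B$ be the unit ball of $\mathbb R^m$ and let $p<m$. Then $H^{1,p}(\mathbb B;\mathcal N)=W^{1,p}(\mathbb B;\mathcal N)$ if and only if $\pi_{\lfloor p\rfloor}(\mathcal N)$ is trivial.*

On a compact Riemannian manifold, Hang and Lin [15] proved that density holds exactly when every continuous map from the $\lfloor p\rfloor$-skeleton into $\mathcal N$ extends to the whole manifold. Bousquet, Ponce and Van Schaftingen [4] obtained the corresponding criterion for an individual map, in terms of its generic compositions with Lipschitz maps from polytopes. In particular, smooth maps are dense for every $p\ge2$ when $\mathcal N$ is *aspherical*, that is, when its universal cover is contractible.

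Heinonen, Koskela, Shanmugalingam and Tyson [16, Remark 6.9] asked to what extent Bethuel's results have analogues on general spaces. Hajłasz [12] proved that Lipschitz maps into a finite polyhedron are dense for *all* doubling domains with a $p$-Poincaré inequality if and only if the polyhedron is $\lfloor p\rfloor$-connected. His theorem leaves open what happens on a given domain when the target is less connected. The basic non-Riemannian domains are the Carnot groups, and there the index in Theorem 1.1 certainly has to change:

**Example 1.2.** On the Heisenberg group, where $X_1=\partial_{x_1}-\frac12x_2\partial_t$ and $X_2=\partial_{x_2}+\frac12x_1\partial_t$, let $f=x_2|x_2|+i(t-\frac12x_1x_2)$ and $u=f/|f|$. Since $|\nabla u|\le C|f|^{-1/2}$, we have $u\in W^{1,p}(\mathbb B;\mathbb S^1)$ for $p<3$. The map $u$ has nonzero degree on a horizontal loop that links the $x_1$-axis. A smooth approximating sequence would have a subsequence converging uniformly on almost every small translate of this loop, which is impossible. Thus density fails for $2\le p<3$, although $\pi_2(\mathbb S^1)$ is trivial.

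This obstruction is still topological, since $u$ does not lift to the universal cover. For Carnot groups, the question of [16] therefore leads to the following.

**Problem 1.** *Is every obstruction to strong approximation on a Carnot group topological? In particular, if $\mathcal N$ is aspherical and every Sobolev map lifts to its universal cover, are smooth maps dense?*

We answer both questions in the negative. From now on, $\mathbb G$ is a Carnot group of step two, $\mathbb B\subset\mathbb G$ is the Euclidean unit ball, and all Sobolev spaces are horizontal. Our targets are compact nilmanifolds, whose universal covers are diffeomorphic to Euclidean spaces.

**Theorem 1.3.** *For every $p\ge 8$ there exist a group $\mathbb G$, a compact nilmanifold $\mathcal N$ and a map*
$$u\in W^{1,p}(\mathbb B;\mathcal N)\setminus H^{1,p}(\mathbb B;\mathcal N)$$
*which is smooth except at one point. Such $\mathcal N$ and $u$ also exist when $\mathbb G$ is the quaternionic Heisenberg group of dimension $4n+3$ and*
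$$(2n+1)\,\frac{4n+5}{4n+7}<p<(2n+1)\,\frac{4n+6}{4n+7}.$$

The phenomenon of Example 1.2 plays no role here:

**Proposition 1.4.** *Let $\mathbb G$ be any Carnot group of step two and let $p\ge3$. For every $\mathcal N$, every map in $W^{1,p}(\mathbb B;\mathcal N)$ lifts to the universal cover. If $\mathcal N$ has nonpositive curvature, then $H^{1,p}(\mathbb B;\mathcal N)=W^{1,p}(\mathbb B;\mathcal N)$.*

For instance, take the quaternionic Heisenberg group of dimension $11$ and $p=9/2$. Smooth maps on the ball are dense when the target is a torus, and are not dense for a certain nilmanifold. Hence no criterion phrased in terms of the vanishing of homotopy groups can hold.

On compact quotients we reach every exponent $p\ge2$:

**Theorem 1.5.** *For every $p\ge2$ there exist a compact quotient $\mathcal M$ of a group $\mathbb G$, a point $o\in\mathcal M$, a compact nilmanifold $\mathcal N$ and a map*
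$$u\in W^{1,p}(\mathcal M;\mathcal N)\setminus H^{1,p}(\mathcal M;\mathcal N)$$
*which, outside any given neighborhood of $o$, coincides with a smooth map from $\mathcal M$ to $\mathcal N$. One can take the quaternionic Heisenberg group of dimension $4n+3$ whenever $2n\le p<(2n+1)\frac{4n+6}{4n+7}$.*

These manifolds satisfy the condition of Hang and Lin. For $p<2$ that condition implies density, by [12]. A fundamental group in the target is not needed to make an individual map non-approximable:

**Theorem 1.6.** *Let $k\ge3$ be odd and let $k\le p<k+1$. There exist $\mathcal M$ and $o$ as above and a map in $W^{1,p}(\mathcal M;\mathbb S^k)\setminus H^{1,p}(\mathcal M;\mathbb S^k)$ which is smooth and homotopic to a constant on $\mathcal M\setminus\{o\}$.*

In the Riemannian Sobolev space, a map with these properties is approximable by the criterion of [4].

Non-topological obstructions to strong approximation were known for singular targets [11] and for noncompact ones [3]. For compact smooth targets they were known for weak approximation, by the work of Bethuel [2] and of Detaille and Van Schaftingen [6]. We know of no earlier example for strong approximation with a compact smooth target and a Carnot domain. Our results do not cover the classical Heisenberg groups, and on a ball they cover only some intervals of exponents below $8$.

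The proofs rely on an integral $\int v^\sharp\omega\wedge\kappa$ that is a homotopy invariant of smooth maps and involves only $k$ horizontal derivatives. Such integrals, with $\kappa$ closed and left-invariant, appear in the work of Kleiner, Müller and Xie [20]. In the Euclidean case they are averages over generic $k$-dimensional surfaces, so they do not see an isolated singularity when $k<m$. On our groups a single point can contribute any real number. The defect is a Dirac mass, as for the distributional Jacobian [5], but it is not quantized.

Section 2 introduces the groups, and Section 3 constructs the target and the singular map. Theorems 1.5 and 1.6 are proved in Section 4, together with a gap phenomenon for the energy. Theorem 1.3 is proved in Section 5 and Proposition 1.4 in Section 6.

**Notational conventions.** We write $\Lambda^j(\mathbb R^d)$ for the alternating $j$-forms on $\mathbb R^d$, and $\Lambda^j$ when $d=m$. Pullback is denoted by $v^\sharp$ and interior product by $\iota$. Constants $C$ may change from line to line.

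## 2. Admissible groups

We first recall the facts about groups of step two that we need. We then isolate an algebraic condition that allows one to build singular closed forms from the fundamental solution of the sub-Laplacian.

### 2.1. Groups of step two

Let $m'\ge1$ and let $\varpi=(\varpi_1,\dots,\varpi_{m'})$ be linearly independent elements of $\Lambda^2$. The group $\mathbb G$ is $\mathbb R^m\times\mathbb R^{m'}$ with the product
$$(x,t)(x',t')=\bigl(x+x',\,t+t'+\tfrac12\varpi(x,x')\bigr)$$
and the dilations $\delta_r(x,t)=(rx,r^2t)$. Left translations and dilations are affine maps. A left-invariant frame is given by
$$X_i=\partial_{x_i}+\tfrac12\sum_l\varpi_l(x,e_i)T_l,\qquad T_l=\partial_{t_l},$$
and $[X_i,X_j]=\sum_l\varpi_l(e_i,e_j)T_l$. The dual coframe $(dx_i,\vartheta_l)$ satisfies $d\vartheta_l=-\varpi_l$. We write $\mathrm{vol}$ for the Lebesgue volume form, which is bi-invariant, and we set $Q=m+2m'$ and $\Delta=\sum_iX_i^2$. The Carnot–Carathéodory distance is $d_{\mathbb G}$ and its balls are $B_r(g)$.

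We use the following standard facts.

* **(F1)** We have $|B_r(g)|=Cr^Q$, and $d_{\mathbb G}(0,(x,t))$ is comparable to $(|x|^4+|t|^2)^{1/4}$. On bounded sets the Euclidean distance is at most $Cd_{\mathbb G}$ [13].
* **(F2)** For $1\le p<\infty$ and $B=B_r(g)$, we have $\int_B|f-f_B|^p\le Cr^p\int_B|\nabla f|^p$, where $f_B$ is the average of $f$ on $B$ [18].
* **(F3)** Sobolev functions are characterized by absolute continuity along almost every integral line of each $X_i$, with derivatives in $L^p$. Smooth functions are dense in $W^{1,p}(\Omega)$ for every open set $\Omega$, and a bounded function has a uniformly bounded approximating sequence [8, 13].
* **(F4)** The operator $\Delta$ is hypoelliptic [17]. It has a fundamental solution that is smooth outside the origin and homogeneous of degree $2-Q$ [7].

In Sections 2–5 the forms $\varpi_l$ have integer coefficients. Then $\Gamma=\mathbb Z^m\times\frac12\mathbb Z^{m'}$ is a lattice, and the frame descends to the compact manifold $\mathcal M=\Gamma\backslash\mathbb G$. We call $o\in\mathcal M$ the class of the origin, and we identify functions on $\mathcal M$ with $\Gamma$-periodic functions on $\mathbb G$.

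### 2.2. An algebraic condition

Let $I^k=\sum_l\varpi_l\wedge\Lambda^{k-2}\subset\Lambda^k$.

**Definition 2.1.** Let $k\ge2$. The group $\mathbb G$ is *$k$-admissible* whenever there exist $\beta\in\Lambda^k\setminus I^k$ with integer coefficients and $\eta_1,\dots,\eta_m\in\Lambda^{k-1}$ such that, for every smooth function $f$ and at every point,
$$
\sum_{i,j}(X_iX_jf)\,dx_i\wedge\eta_j-(\Delta f)\,\beta\in I^k. \tag{2.1}
$$

**Proposition 2.2.** *The quaternionic Heisenberg group of dimension $4n+3$, for which $Q=4n+6$, is $2n$-admissible. For every $k\ge2$ there are $k$-admissible groups with $Q=k+8$, and with $Q=k+4n^2-4$ for each $n\ge2$.*

To raise $k$, we multiply by a line:

**Lemma 2.3.** *If $\mathbb G$ is $k$-admissible, then $\mathbb G\times\mathbb R$ is $(k+1)$-admissible.*

*Proof of Lemma 2.3.* Taking $f=x_i^2/2$ in (2.1) gives $dx_i\wedge\eta_i-\beta\in I^k$. Hence $dx_i\wedge\beta\in I^{k+1}$ for every $i\le m$.

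Let $y$ be the new horizontal coordinate. Set $\beta'=\beta\wedge dy$, $\eta_j'=\eta_j\wedge dy$ for $j\le m$, and $\eta'_{m+1}=(-1)^k\beta$. Then $\beta'$ is not in the new space $I^{k+1}\oplus(I^k\wedge dy)$. Modulo that space, the terms of the sum in (2.1) with $i,j\le m$ give $\sum_{i\le m}X_i^2f\,\beta'$, the mixed terms vanish, and the term with $i=j=m+1$ gives $\partial_y^2f\,\beta'$. ∎

*Proof of Proposition 2.2.* The quaternionic Heisenberg group has $m=4n$ and $\varpi_l(v,w)=\langle J_lv,w\rangle$, where $J_1$, $J_2$ and $J_3=J_1J_2$ are the standard anticommuting complex structures. We identify vectors with $1$-forms and let $L_l=\varpi_l\wedge\cdot\,$. In the middle degree $2n$ one has $L_l^*L_l=L_lL_l^*$. The orthogonal complement $Z$ of $I^{2n}$ therefore satisfies
$$Z=\bigcap_l\ker L_l^*=\bigcap_l\ker L_l .$$

On each of the $n$ factors $\mathbb R^4$, the restrictions of the $\varpi_l$ are self-dual. Choose a nonzero anti-self-dual integer form on each factor, and let $\beta$ be their exterior product. Then $\beta\in Z\setminus\{0\}$, so $\beta\notin I^{2n}$. We take $\eta_j=2\iota_{e_j}\beta$.

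Fix $\beta'\in Z$ and set
$$h(v,w)=2\langle\iota_v\beta,\iota_w\beta'\rangle-\langle v,w\rangle\langle\beta,\beta'\rangle .$$
The scalar product of the expression in (2.1) with $\beta'$ is $\sum_{i,j}h(e_j,e_i)X_iX_jf$. We must show that it vanishes.

The identity $\iota_vL_l-L_l\iota_v=J_lv\wedge\cdot\,$ and its adjoint give
$$\iota_{J_lv}\beta=L_l^*(v\wedge\beta),\qquad L_l\iota_{J_lw}\beta'=w\wedge\beta'.$$
Thus
$$\langle\iota_{J_lv}\beta,\iota_{J_lw}\beta'\rangle=\langle v\wedge\beta,w\wedge\beta'\rangle=\langle v,w\rangle\langle\beta,\beta'\rangle-\langle\iota_w\beta,\iota_v\beta'\rangle ,$$
that is, $h(J_lv,J_lw)=-h(w,v)$. Since $J_3=J_1J_2$, we get
$$-h(w,v)=h(J_1J_2v,J_1J_2w)=-h(J_2w,J_2v)=h(v,w).$$
So $h$ is antisymmetric, and consequently invariant under each $J_l$. Since $\varpi_l$ changes sign under $J_{l'}$ for $l'\ne l$, the form $h$ is orthogonal to every $\varpi_l$. Therefore
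$$\sum_{i,j}h(e_j,e_i)X_iX_j=\tfrac12\sum_{i,j}h(e_j,e_i)[X_i,X_j]=0,$$
which proves the first assertion.

Next let $m=2n\ge4$, and let the $\varpi_l$ be an integer basis of the hyperplane
$$I^2=\Bigl\{\psi\in\Lambda^2:\ \sum_{s=1}^n\psi(e_s,e_{n+s})=0\Bigr\}.$$
Then $m'=n(2n-1)-1$ and $Q=4n^2-2$. Take $\beta=dx_1\wedge dx_{n+1}$, $\eta_s=dx_{n+s}$ and $\eta_{n+s}=-dx_s$. For all $i,j$ we have $dx_i\wedge\eta_j-\delta_{ij}\beta\in I^2$, so this group is $2$-admissible.

The second assertion follows by applying Lemma 2.3 $k-2$ times to these groups and to the quaternionic Heisenberg group of dimension $7$. ∎

In Sections 3–5 we fix a $k$-admissible group and set
$$p_*=(k+1)\frac{Q}{Q+1}.$$
Since $k\le m<Q$, we have $k<p_*<k+1$.

By duality, there exists $\zeta\in\Lambda^{m-k}$ with rational coefficients such that $I^k\wedge\zeta=0$ and $\beta\wedge\zeta=dx_1\wedge\dots\wedge dx_m$. The first property implies $\varpi_l\wedge\zeta=0$ for every $l$. The left-invariant form
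$$\kappa=\zeta\wedge\vartheta_1\wedge\dots\wedge\vartheta_{m'}$$
thus satisfies
$$
d\kappa=0,\qquad \beta\wedge\kappa=\mathrm{vol},\qquad I^k\wedge\kappa=0. \tag{2.2}
$$

The *horizontal part* $\tau_H$ of a form $\tau$ is obtained by discarding the terms that contain some $\vartheta_l$. Clearly $\tau\wedge\kappa=\tau_H\wedge\kappa$. If $\omega$ is a smooth $k$-form on $\mathcal N$, then $v^\sharp\omega\wedge\kappa$ depends only on $v$ and $\nabla v$, and
$$
|v^\sharp\omega\wedge\kappa|\le C|\nabla v|^k. \tag{2.3}
$$
On a set of finite measure, the map $v\mapsto v^\sharp\omega\wedge\kappa$ is therefore continuous from $W^{1,p}$ to $L^1$ for every $p\ge k$.

## 3. A singularity with nonzero flux

We now construct a target that carries a closed $k$-form whose primitive scales with degree $k+1$, and a map that exploits the extra degree. The target is a variant of the jet space groups [24]. The use of such weights of forms on Carnot groups goes back to Gromov [10].

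### 3.1. The target

Given $d\ge m$, let $a_1,\dots,a_d$ be the coordinates of $\mathbb R^d$. Let $\mathcal B$ be the space of linear maps $b\colon\mathbb R^d\to\Lambda^{k-1}(\mathbb R^d)$ such that
$$
\sum_{i=1}^d da_i\wedge b\,e_i=0. \tag{3.1}
$$
We equip $\mathbb L=\mathbb R^d\times\mathcal B\times\Lambda^{k-1}(\mathbb R^d)$ with the product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ba').$$
This is a nilpotent group. The vector-valued forms $da$, $db$ and $\theta=dc-b\,da$ are left-invariant, and we use the metric $|da|^2+|db|^2+|\theta|^2$. Since (3.1) has integer coefficients, the integer points form a cocompact lattice $\Gamma'$. We set $\mathcal N=\Gamma'\backslash\mathbb L$ and call $\pi\colon\mathbb L\to\mathcal N$ the projection. Sums and scalar multiples in $\mathbb L$ are taken coordinatewise.

Write $c=\sum_Jc_J\,da_J$, where $J$ runs over increasing multi-indices. Regarding the $c_J$ as coordinates, we obtain a $(k-1)$-form on $\mathbb L$:
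$$\sigma=\sum_Jc_J\,da_J .$$
By (3.1),
$$
\omega:=d\sigma=\sum_J\theta_J\wedge da_J. \tag{3.2}
$$
So $\omega$ is left-invariant and descends to a closed form on $\mathcal N$.

Choose a linear map $\hat\beta\colon\mathbb R^m\to\Lambda^{k-1}$ with integer coefficients which, as a differential form, satisfies $d\hat\beta=\beta$. Using the first $m$ coordinates of $\mathbb R^d$, we regard $\Lambda^{k-1}$ as a subspace of $\Lambda^{k-1}(\mathbb R^d)$ and define
$$A(x,t)=\bigl((x,0),\,0,\,\hat\beta(x)\bigr).$$
Then $A\colon\mathbb G\to\mathbb L$ is a homomorphism, $A(\Gamma)\subset\Gamma'$ and $A^\sharp\omega=\beta$. Left multiplication by $A(z)$ is the addition of $A(z)$. Hence a map $\tilde v$ satisfies $\tilde v(zg)=A(z)\tilde v(g)$ for all $z\in\Gamma$ if and only if $\tilde v-A$ is $\Gamma$-periodic.

### 3.2. The singular map

**Proposition 3.1.** *For some $d\ge m$ there exists a smooth map $\tilde u=(a,b,c)\colon\mathbb G\setminus\Gamma\to\mathbb L$ such that*

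1. *$\tilde u-A$ is $\Gamma$-periodic;*
2. *$X_ic=b\,X_ia$ for every $i$;*
3. *$a,b\in W^{1,p}_{\rm loc}(\mathbb G)$ for every $p<p_*$, and $c\in W^{1,1}_{\rm loc}(\mathbb G)$;*
4. *for every Euclidean ball $D$ centered at $0$ with radius less than $1/2$,*
$$\int_{\partial D}\tilde u^\sharp\sigma\wedge\kappa=|\mathcal M|.$$

To keep track of the singularity, fix a smooth function $\rho>0$ on $\mathcal M\setminus\{o\}$ which equals $(|x|^4+|t|^2)^{1/4}$ near $o$. For $s\in\mathbb R$, let $S^s$ be the set of smooth functions $f$ on $\mathcal M\setminus\{o\}$ such that, for every $n\ge0$,
$$|X_{i_1}\cdots X_{i_n}f|\le C_n\rho^{-s-n}.$$
These classes increase with $s$ and satisfy
$$C^\infty(\mathcal M)\subset S^0,\quad \rho^{-s}\in S^s,\quad S^sS^{s'}\subset S^{s+s'},\quad X_iS^s\subset S^{s+1},\quad T_lS^s\subset S^{s+2}.$$
If $f$ has components in $S^0$ and $\Phi$ is smooth near the closure of the range of $f$, then $\Phi\circ f\in S^0$. We call $(\rho X_i,\rho^2T_l)$ the *scaled frame*.

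We first construct the singular form that $\tilde u$ has to produce. The correction by the forms $\vartheta_l$ below is the one used by Rumin [21].

**Lemma 3.2.** *There exists a $(k-1)$-form $\tau$ on $\mathcal M\setminus\{o\}$, whose values on the scaled frame belong to $S^{Q-k}$, such that $(d\tau)_H=\beta$ and, for $D$ as above,*
$$\int_{\partial D}\tau\wedge\kappa=|D|-|\mathcal M|.$$

*Proof of Lemma 3.2.* There exists $F\in S^{Q-2}$ such that $\Delta F=1-|\mathcal M|\delta_o$ on $\mathcal M$. Indeed, multiply the fundamental solution by $-|\mathcal M|$ and by a cut-off function. It then remains to solve an equation whose right-hand side is smooth and has mean zero. This is done by the Lax–Milgram theorem, (F2) and hypoellipticity.

On $\mathcal M\setminus\{o\}$, identity (2.1) gives
$$\sum_{i,j}(X_iX_jF)\,dx_i\wedge\eta_j-\beta=\sum_l\varpi_l\wedge\psi_l ,$$
where the $\psi_l$ take values in $\Lambda^{k-2}$. We choose them as fixed linear functions of the left-hand side, so that their coefficients belong to $S^Q$. Let
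$$\tau=\sum_j(X_jF)\,\eta_j+\sum_l\vartheta_l\wedge\psi_l .$$
Since $d\vartheta_l=-\varpi_l$, we have $(d\tau)_H=\beta$. On the scaled frame the two sums take values in $\rho^{k-1}S^{Q-1}$ and $\rho^kS^Q$, and both classes equal $S^{Q-k}$.

Finally, $\tau\wedge\kappa=\sum_j(X_jF)\,\eta_j\wedge\kappa$. By (2.1) and (2.2), the identity
$$d\Bigl(\sum_j(X_jf)\,\eta_j\wedge\kappa\Bigr)=(\Delta f)\,\mathrm{vol}$$
holds for smooth $f$, and hence for distributions. Taking $f=F$ gives the value of the integral. ∎

The component $b$ is found by linear algebra:

**Lemma 3.3.** *Let $v\colon\mathbb R^m\to\mathbb R^d$ be linear and injective, and let $y=(y_1,\dots,y_m)\in\Lambda^{k-1}(\mathbb R^d)^m$. There exists $b\in\mathcal B$ with $b\,ve_i=y_i$ for every $i$ if and only if*
$$
\sum_{i=1}^m dx_i\wedge v^\sharp y_i=0. \tag{3.3}
$$
*One can then take $b=K(v)y$, where $K(v)$ is a linear map that depends smoothly on $v$.*

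*Proof of Lemma 3.3.* Condition (3.1) does not depend on the basis of $\mathbb R^d$, so for the first assertion we may assume that $ve_i=e_i$. Then (3.3) says that every monomial of $\sum_{i\le m}da_i\wedge y_i$ contains some $da_i$ with $i>m$. This is equivalent to the existence of $y_{m+1},\dots,y_d$ such that $\sum_{i\le d}da_i\wedge y_i=0$, which is (3.1) for the map defined by $be_i=y_i$.

The left-hand side of (3.3) is a linear function of $y$ that maps onto $\Lambda^k$. Hence the rank of the map $b\mapsto(b\,ve_i)_i$ on $\mathcal B$ does not depend on $v$. Its Moore–Penrose inverse $K(v)$ is therefore smooth in $v$. ∎

*Proof of Proposition 3.1.* Let $\alpha=(Q-k)/(k+1)>0$.

*Part 1: the component $a$.* Let $\Psi$ be a smooth embedding of $\mathcal M$ into a Euclidean space. Let $\chi$ be a cut-off function equal to $1$ near $o$ and supported in a small coordinate neighborhood. The map
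$$\phi=\bigl(1,\ \chi x/\rho,\ \chi t/\rho^2,\ \Psi\bigr)$$
has components in $S^0$. On $\mathbb G\setminus\Gamma$ we set $a=(x,\rho^{-\alpha}\phi)$, which determines $d$.

The differential $da$ is periodic. Let $R$ be the matrix of $\rho^\alpha da$ in the scaled frame. Its entries belong to $S^0$. It is injective at every point, because $\rho^{-\alpha}(1,\Psi)$ is an immersion. Near $o$, the block coming from the immersion $\rho^{-\alpha}(1,x/\rho,t/\rho^2)$ is injective and invariant under dilations. So $R$ ranges in a compact set of injective matrices. Consequently,
$$P=\rho^{\alpha}(R^*R)^{-1}R^*$$
has entries in $S^{-\alpha}$. Read in the scaled frame, it defines at each point $g$ a linear map $\mathbb R^d\to T_g\mathbb G$ such that $P\circ da=\mathrm{Id}$.

*Part 2: the component $c$.* Set
$$c=\hat\beta(x)-P^\sharp\tau .$$
The coefficients of $P^\sharp\tau$ belong to $S^{Q-k-(k-1)\alpha}=S^{2\alpha}$. Thus $X_ic$ is periodic and has coefficients in $S^{2\alpha+1}$. The form $\sigma$ does not involve $b$, and
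$$
(a,c)^\sharp\sigma=\hat\beta-\tau. \tag{3.4}
$$

*Part 3: the component $b$.* By (3.4) and Lemma 3.2, the horizontal part of $\sum_Jdc_J\wedge da_J$ is $\beta-(d\tau)_H=0$. Up to a power of $\rho$, this is condition (3.3) for
$$ve_i=\rho^{\alpha+1}X_ia,\qquad y_i=\rho^{\alpha+1}X_ic .$$
Here $v$ has entries in $S^0$ and ranges in a compact set of injective maps, while $y$ has entries in $S^\alpha$. So $b=K(v)y$ has entries in $S^\alpha$ and satisfies (2). Property (1) holds by construction.

On bounded sets we have
$$|a|+|b|+|\nabla a|+|\nabla b|\le C\rho^{-\alpha-1},\qquad |c|+|\nabla c|\le C\rho^{-2\alpha-1}.$$
Since $\alpha+1=Q/p_*$ and $p_*>2$, and since almost every integral line of $X_i$ misses $\Gamma$, property (3) follows from (F1) and (F3).

Finally, $\int_{\partial D}\hat\beta\wedge\kappa=|D|$ by Stokes's theorem and (2.2). Property (4) now follows from (3.4) and Lemma 3.2. ∎

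By (1), the map $u=\pi\circ\tilde u$ is well defined and smooth on $\mathcal M\setminus\{o\}$. By (2), the form $u^\sharp\theta$ vanishes on horizontal vectors, so $|\nabla u|^2=|\nabla a|^2+|\nabla b|^2$. Hence $u\in W^{1,p}(\mathcal M;\mathcal N)$ for every $p<p_*$. Moreover, by (3.2),
$$
u^\sharp\omega\wedge\kappa=0\quad\text{almost everywhere.} \tag{3.5}
$$

## 4. Obstructions on compact quotients

On $\mathcal M$, the obstruction is measured by the functional
$$\mathcal J(v)=\int_{\mathcal M}v^\sharp\omega\wedge\kappa .$$
It is continuous on $W^{1,p}(\mathcal M;\mathcal N)$ for $p\ge k$. Since $\omega$ and $\kappa$ are closed, it is constant on each homotopy class of smooth maps.

**Proposition 4.1.** *If $k\le p<p_*$, then $u\notin H^{1,p}(\mathcal M;\mathcal N)$.*

We first transfer convergence from $\mathcal N$ to $\mathbb L$:

**Lemma 4.2.** *Let $2\le p<p_*$ and $B=B_r(0)$. Let $\tilde v_j=(a_j,b_j,c_j)$ be smooth maps from a neighborhood of $\overline B$ into $\mathbb L$ such that $\pi\circ\tilde v_j\to u$ in $W^{1,p}(B;\mathcal N)$. After passing to a subsequence and multiplying each $\tilde v_j$ on the left by an element of $\Gamma'$, we have*
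$$(a_j,b_j)\to(a,b)\ \text{ in }W^{1,p}(B),\qquad c_j\to c\ \text{ in }L^1(B),$$
*and $\tilde v_j\to\tilde u$ almost everywhere.*

*Proof of Lemma 4.2.* The forms $da$, $db$ and $\theta$ descend to $\mathcal N$. Hence
$$\nabla a_j\to\nabla a,\qquad\nabla b_j\to\nabla b,\qquad\nabla c_j-b_j\nabla a_j\to0\qquad\text{in }L^p(B),$$
and these quantities are unchanged by left multiplication.

Multiplying by elements of $\Gamma'$, we make the averages of $a_j$ and $b_j$ bounded. By (F2), a subsequence of $(a_j,b_j)$ converges in $W^{1,p}$ to $(a+a',b+b')$, where $a'$ and $b'$ are constants. Since $\pi\circ\tilde v_j\to\pi\circ\tilde u$ in measure, these constants have integer coordinates. We remove them by another multiplication.

As $p\ge2$, it follows that $\nabla c_j\to b\nabla a=\nabla c$ in $L^1(B)$. We repeat the argument for $c_j$, using the central elements $(0,0,c')$ of $\Gamma'$, and pass to a subsequence that converges almost everywhere. ∎

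*Proof of Proposition 4.1.* Suppose that smooth maps $v_j$ converge to $u$ in $W^{1,p}(\mathcal M;\mathcal N)$, and lift them to $\tilde v_j\colon\mathbb G\to\mathbb L$. Take a ball $B$ that contains $B_1(0)$ and its translates by a finite set of generators of $\Gamma$. Normalize the lifts by Lemma 4.2.

There are homomorphisms $\varphi_j\colon\Gamma\to\Gamma'$ with $\tilde v_j(zg)=\varphi_j(z)\tilde v_j(g)$. For each generator $z$ and almost every $g\in B_1(0)$,
$$\varphi_j(z)=\tilde v_j(zg)\,\tilde v_j(g)^{-1}\longrightarrow\tilde u(zg)\,\tilde u(g)^{-1}=A(z).$$
Since $\Gamma'$ is discrete, $\varphi_j=A|_\Gamma$ for large $j$. Then $\tilde v_j-A$ is periodic, and the maps $\pi\circ(A+s(\tilde v_j-A))$, $0\le s\le1$, form a homotopy from $\pi\circ A$ to $v_j$. Thus
$$\mathcal J(v_j)=\int_{\mathcal M}\beta\wedge\kappa=|\mathcal M|.$$
On the other hand, $\mathcal J(v_j)\to\mathcal J(u)=0$ by (3.5). This is a contradiction. ∎

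*Proof of Theorem 1.5.* Let $k=\lfloor p\rfloor$. By Proposition 2.2, there is a $k$-admissible group with $Q$ so large that $p<p_*$. For the quaternionic Heisenberg group we take $k=2n$ and $Q=4n+6$. In both cases Proposition 4.1 applies.

Given a neighborhood of $o$, take a cut-off function $\chi$ supported in it and equal to $1$ near $o$. The map $\pi\circ(A+(1-\chi)(\tilde u-A))$ is smooth on $\mathcal M$ and equals $u$ outside the neighborhood. ∎

By rescaling $\tilde u$, we obtain an energy gap of arbitrarily large ratio:

**Corollary 4.3.** *Let $k\le p<p_*$. For each integer $\lambda\ge1$, set $u_\lambda=\pi\circ(\lambda a,\lambda b,\lambda^2c)$. Every smooth map $v\colon\mathcal M\to\mathcal N$ that induces the same homomorphism $\Gamma\to\Gamma'$ as $u_\lambda$ satisfies*
$$\int_{\mathcal M}|\nabla v|^p\ge\frac{\lambda^{p/k}}{C}\int_{\mathcal M}|\nabla u_\lambda|^p,$$
*where $C$ does not depend on $\lambda$.*

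*Proof.* The automorphism $(a,b,c)\mapsto(\lambda a,\lambda b,\lambda^2c)$ of $\mathbb L$ preserves property (2) of Proposition 3.1 and multiplies $\sigma$ by $\lambda^{k+1}$. Hence $|\nabla u_\lambda|=\lambda|\nabla u|$. As in the proof of Proposition 4.1, we have $\mathcal J(v)=\lambda^{k+1}|\mathcal M|$. The estimate follows from (2.3) and Hölder's inequality. ∎

To pass to spheres, we use a theorem of Serre [23, Chapter V]: if $k$ is odd, every $k$-dimensional integral cohomology class of a finite complex has a nonzero multiple that is the pullback of the generator under a map into $\mathbb S^k$.

*Proof of Theorem 1.6.* Choose a $k$-admissible group with $p<p_*$.

We first observe that $\kappa$ and $\omega$ have rational periods. Indeed, left translations of $\mathbb G$ and $\mathbb L$ are affine. Every integral homology class of $\mathcal M$ or $\mathcal N$ is therefore represented by a sum of affine simplices with vertices in the lattice. A polynomial form with rational coefficients has a rational integral over such a simplex.

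Let $\omega_0$ be a volume form on $\mathbb S^k$ with integral $1$. For $v\in W^{1,p}(\mathcal M;\mathbb S^k)$, set
$$\mathcal J_0(v)=\int_{\mathcal M}v^\sharp\omega_0\wedge\kappa .$$
By Poincaré duality, $\mathcal J_0(v)$ is a period of $\kappa$ when $v$ is smooth. These periods form a finitely generated subgroup of $\mathbb Q$, which is discrete. By continuity, $\mathcal J_0$ maps $H^{1,p}(\mathcal M;\mathbb S^k)$ into this subgroup.

By Serre's theorem, there is a smooth map $f\colon\mathcal N\to\mathbb S^k$ such that $f^\sharp\omega_0=q\omega+d\psi$ with $q\ne0$. Let $\chi$ be a cut-off function supported in a small coordinate neighborhood of $o$ and equal to $1$ near the closure of a small ball $D$. For real $\lambda>0$, define
$$\tilde w=\chi\cdot(\lambda a,\lambda b,\lambda^2c)\colon\mathcal M\setminus\{o\}\to\mathbb L,\qquad w=\pi\circ\tilde w .$$
Then $w\in W^{1,p}(\mathcal M;\mathcal N)$, and $w^\sharp\omega\wedge\kappa=0$ in $D$. Stokes's theorem on $\mathcal M\setminus D$ and property (4) of Proposition 3.1 give $\mathcal J(w)=-\lambda^{k+1}|\mathcal M|$.

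We also have $\int_{\mathcal M}w^\sharp d\psi\wedge\kappa=0$. To see this, extend $\psi$ to a compactly supported form on $\mathbb R^\nu$ and approximate $w$ by smooth $\mathbb R^\nu$-valued maps. Hence
$$\mathcal J_0(f\circ w)=-q\lambda^{k+1}|\mathcal M|,$$
and so $f\circ w\notin H^{1,p}(\mathcal M;\mathbb S^k)$ for small $\lambda$. On $\mathcal M\setminus\{o\}$, the map $f\circ w$ is smooth and factors through the contractible space $\mathbb L$. ∎

## 5. Obstruction on a ball

On a ball, smooth approximations could conceivably carry the flux of Proposition 3.1(4) to the boundary along thin tubes. We exclude this when $p$ is close enough to $p_*$, by showing that the flux through a generic sphere passes to the limit.

**Proposition 5.1.** *Assume that $p\ge k$ and*
$$
(k+1)\frac{Q-1}{Q+1}<p<(k+1)\frac{Q}{Q+1}. \tag{5.1}
$$
*Then $u\notin H^{1,p}(\Omega;\mathcal N)$ for every bounded open set $\Omega\subset\mathbb G$ that contains $0$.*

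On a hypersurface $S$ we use the measure $\mu_S=\sum_i|\iota_{X_i}\mathrm{vol}|$. On bounded sets it is dominated by a constant multiple of the Euclidean area. We need a trace estimate of a standard type:

**Lemma 5.2.** *Let $S$ be a Euclidean sphere contained in $B=B_{r_0}(0)$. Let $1\le p\le q<\infty$ satisfy $\frac1p-\frac1q<\frac1{Q-1}$. Suppose that $f$ is locally Lipschitz in $B$ and that, for every $r>0$,*
$$\int_{\{g\in B\,:\,\operatorname{dist}(g,S)<r\}}|\nabla f|^p\le K^pr,$$
*where the distance is Euclidean. Then*
$$\|f\|_{L^q(\mu_S)}\le C\bigl(K+\|f\|_{L^1(B)}\bigr),$$
*with $C$ independent of $f$ and $K$.*

*Proof of Lemma 5.2.* Given $g$ and $r$, the affine map $T(h)=\delta_{1/r}(g^{-1}h)$ satisfies $T^\sharp\iota_{X_i}\mathrm{vol}=r^{1-Q}\iota_{X_i}\mathrm{vol}$. The hypersurface $T(S)$ bounds a convex body, so the area of its part inside $B_1(0)$ is bounded by a constant. Therefore
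$$
\mu_S(B_r(g))=r^{Q-1}\mu_{T(S)}(B_1(0))\le Cr^{Q-1}. \tag{5.2}
$$

Fix $r_1>0$ such that $B_{r_1}(g)\subset B$ for every $g\in S$. For $g\in S$ and $r\le r_1$, let $\bar f_r(g)$ be the average of $f$ on $B_r(g)$, and let $E_r(g)=\int_{B_r(g)}|\nabla f|^p$. By (F1) and the assumption, $E_r\le CK^pr$ on $S$. By Tonelli's theorem and (5.2), we also have $\int E_r\,d\mu_S\le CK^pr^Q$. Hence
$$\int E_r^{q/p}\,d\mu_S\le CK^qr^{Q-1+q/p}.$$

By (F2), $|\bar f_r-\bar f_{r/2}|\le Cr^{1-Q/p}E_r^{1/p}$. It follows that
$$\|\bar f_r-\bar f_{r/2}\|_{L^q(\mu_S)}\le CK\,r^{1-(Q-1)(1/p-1/q)}.$$
The exponent is positive. We sum over $r=2^{-n}r_1$ and use that $\bar f_r\to f$ on $S$ and $|\bar f_{r_1}|\le C\|f\|_{L^1(B)}$. ∎

To choose the sphere, we encode the convergence of the whole sequence in one summable function. This device is due to Fuglede [9] and is used systematically for Sobolev maps in [4, Chapter 2].

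*Proof of Proposition 5.1.* Suppose that smooth maps $v_j$ converge to $u$ in $W^{1,p}(\Omega;\mathcal N)$. Take a ball $B=B_{r_0}(0)$ whose closure lies in a convex open subset of $\Omega$. Lift the maps on that subset to $\tilde v_j=(a_j,b_j,c_j)$, and normalize them by Lemma 4.2.

Passing to a further subsequence, we find a summable function $w\colon B\to[0,\infty]$ such that $|\nabla v_j|^p\le w$ for every $j$, and such that $c_j\to c$ and $\nabla a_j\to\nabla a$ wherever $w<\infty$.

The function $s\mapsto\int_{\{|g|<s\}}w$ is differentiable almost everywhere. We can therefore choose a Euclidean ball $D\Subset B$, centered at $0$ and of radius less than $1/2$, whose boundary $S$ satisfies
$$\int w\,d\mu_S<\infty,\qquad\sup_{r>0}\frac1r\int_{\{g\in B\,:\,\operatorname{dist}(g,S)<r\}}w<\infty .$$

The first inequality in (5.1) is equivalent to $\frac2p-\frac2{Q-1}<1-\frac{k-1}p$, and the right-hand side is positive. So there exists $q<\infty$ such that
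$$
\frac2p-\frac2{Q-1}<\frac2q<1-\frac{k-1}p. \tag{5.3}
$$
Since $p<k+1$, we have $q>p$.

Let $f_j$ be the Riemannian distance from $\tilde v_j$ to the identity of $\mathbb L$. Then $|\nabla f_j|\le|\nabla v_j|$. Moving successively in the directions $a$, $b$ and $c$ shows that $f_j\le|a_j|+|b_j|+|c_j|$, so $(f_j)$ is bounded in $L^1(B)$. By Lemma 5.2, it is bounded in $L^q(\mu_S)$. Integrating $dc=\theta+b\,da$ along a shortest path gives $|c_j|\le f_j+f_j^2$. Hence $(c_j)$ is bounded in $L^{q/2}(\mu_S)$.

Now write
$$\tilde v_j^\sharp\sigma\wedge\kappa=\sum_iV_i(c_j,\nabla a_j)\,\iota_{X_i}\mathrm{vol},$$
where each $V_i$ is a polynomial, linear in its first argument and homogeneous of degree $k-1$ in its second. The sequence $(\nabla a_j)$ is bounded in $L^p(\mu_S)$. By (5.3) and Hölder's inequality, the functions $V_i(c_j,\nabla a_j)$ are bounded in $L^s(\mu_S)$ for some $s>1$. They converge $\mu_S$-almost everywhere to $V_i(c,\nabla a)$. Vitali's theorem and Proposition 3.1(4) yield
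$$\int_S\tilde v_j^\sharp\sigma\wedge\kappa\longrightarrow\int_S\tilde u^\sharp\sigma\wedge\kappa=|\mathcal M|.$$

On the other hand, Stokes's theorem, the assumption $p\ge k$ and (3.5) give
$$\int_S\tilde v_j^\sharp\sigma\wedge\kappa=\int_Dv_j^\sharp\omega\wedge\kappa\longrightarrow\int_Du^\sharp\omega\wedge\kappa=0.$$
This is a contradiction. ∎

*Proof of Theorem 1.3.* Whenever Proposition 5.1 applies, the map $u\circ\delta_r$ with $r$ small is smooth on $\mathbb B\setminus\{0\}$ and has the required properties. For the quaternionic Heisenberg group, the stated interval is (5.1) with $k=2n$ and $Q=4n+6$, and its left endpoint exceeds $2n$.

Now let $p\ge8$, and set $k=\lfloor p\rfloor$ and $T=(k+1)/(k+1-p)\ge k+1$. Condition (5.1) reads
$$T<Q+1<2T .$$
By Proposition 2.2, the number $Q+1$ can be any term of the sequence
$$k+9,\quad k+13,\quad k+33,\quad\dots,\quad k+4n^2-3,\quad\dots$$
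Since $k\ge8$, the first term is less than $2T$, and every other term is less than twice the preceding one. The first term that exceeds $T$ is therefore less than $2T$. ∎

## 6. Generic loops and liftings

In this section, $\mathbb G$ is any group of step two, $\mathcal N$ is any compact manifold with universal covering $\pi\colon\widetilde{\mathcal N}\to\mathcal N$, and $u\in W^{1,p}(\mathbb B;\mathcal N)$ with $p\ge3$.

A *lifting* of $u$ is a measurable map $\tilde u$ with $\pi\circ\tilde u=u$ which, on almost every integral line of each $X_i$, agrees almost everywhere with a continuous map. That continuous map is then locally absolutely continuous, with $|X_i\tilde u|=|X_iu|$. A *broken line* is a path $\gamma\colon[0,1]\to\mathbb G$ that starts at $0$ and consists of finitely many segments of such lines.

We obtain Proposition 1.4 by testing $u$ on generic translates of broken lines, in the manner of [25, 4].

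**Lemma 6.1.** *Let $B_{3R}(g_0)\subset\mathbb B$. The map $u$ has a Borel representative with the following property. For every broken line $\gamma$ of length less than $R$ and almost every $g\in B_R(g_0)$, the path $u(g\gamma(\cdot))$ is continuous, and it is homotopic to a constant if $\gamma$ is closed.*

*Proof of Lemma 6.1.* Take a nonnegative $\phi\in C_c^\infty(B_1(0))$ with integral $1$, and set
$$u_r(g)=\int u(g\,\delta_rh)\,\phi(h)\,dh .$$
Writing $h=(x,t)$, we have
$$X_iu_r(g)=\int\Bigl(X_iu+r\sum_l\varpi_l(e_i,x)\,T_lu\Bigr)(g\,\delta_rh)\,\phi(h)\,dh .$$
Express each $T_l$ through commutators and integrate by parts once in $h$. The second term becomes a sum of convolutions of the functions $X_ju$ with rescaled smooth kernels of mean zero. Hence $u_r\to u$ in $W^{1,p}(B_{2R}(g_0))$.

Choose $r_j\to0$ so fast that
$$w=\sum_j\Bigl(|u_{r_{j+1}}-u_{r_j}|+|\nabla u_{r_{j+1}}-\nabla u_{r_j}|+\operatorname{dist}(u_{r_j},\mathcal N)\Bigr)$$
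is summable on $B_{2R}(g_0)$. Redefine $u$ as $\lim u_{r_j}$ wherever this limit exists in $\mathcal N$. By Tonelli's theorem, $\int_0^1w(g\gamma(s))\,ds<\infty$ for almost every $g$. For such $g$, the paths $u_{r_j}(g\gamma(\cdot))$ converge in $W^{1,1}(0,1)$, and thus uniformly, to a path in $\mathcal N$. This path is $u(g\gamma(\cdot))$.

Assume now that $\gamma$ is closed. It bounds the cone $H(s,s')=\delta_{s'}\gamma(s)$, $0\le s,s'\le1$. With respect to $d_{\mathbb G}$, the map $H$ is Lipschitz in $s$ and $\frac12$-Hölder in $s'$. Its image is therefore covered by at most $C_\gamma r^{-3}$ balls $B_r(h_n)$ centered on it.

Let $m_r(g)$ be the average of $|\nabla u|^p$ on $B_{2r}(g)$, and let
$$A_r=\{g\in B_{2R}(g_0):r^pm_r(g)\ge\varepsilon\}.$$
By (F2), we can fix $\varepsilon>0$ so small that $u_r$ maps $B_r(g)$ into a given tubular neighborhood of $\mathcal N$ whenever $g\in B_{2R}(g_0)\setminus A_r$. The functions $m_r$ converge in $L^1$ as $r\to0$, so
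$$|A_r|\le\frac{r^p}{\varepsilon}\int_{A_r}m_r=o(r^p).$$

The set of points $g\in B_R(g_0)$ for which some $gh_n$ lies in $A_r$ thus has measure $o(r^{p-3})$, which tends to $0$. For almost every $g$, there are consequently infinitely many $j$ such that $u_{r_j}$ maps the whole cone $gH$ into the tubular neighborhood. The corresponding loops $u_{r_j}(g\gamma(\cdot))$ are contractible there, and they converge uniformly to $u(g\gamma(\cdot))$. Projecting onto $\mathcal N$ gives the conclusion. ∎

*Proof of Proposition 1.4.* We first construct a lifting near a given point $g_0$. Every $h\in\mathbb G$ is the endpoint of a broken line $\gamma_h$ of length at most $Cd_{\mathbb G}(0,h)$ that depends measurably on $h$: follow $X_1,\dots,X_m$, and then adjust the $t$-coordinate by commutator squares.

For small $h$ and $s$, consider the closed broken line made of $\gamma_h$, the segment from $h$ to $h\exp(sX_i)$, and the reverse of $\gamma_{h\exp(sX_i)}$. By Fubini's theorem, there is a point $g$, arbitrarily close to $g_0$, such that the conclusion of Lemma 6.1 holds at $g$ for these loops, for every $i$ and almost every $(h,s)$.

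Fix a point of $\widetilde{\mathcal N}$ above $u(g)$. Define $\tilde u(gh)$ as the endpoint of the lift of $u(g\gamma_h(\cdot))$ that starts at this point. Since the loops are contractible, for almost every $(h,s)$ the value $\tilde u(gh\exp(sX_i))$ is obtained from $\tilde u(gh)$ by lifting $u$ along the segment. Hence $\tilde u$ is a lifting of $u$ in a neighborhood of $g_0$.

Two liftings on a connected open set differ by a deck transformation. Indeed, the set where they differ by a given deck transformation has a characteristic function with zero horizontal gradient, by (F3), and this function is constant by (F2). Since $\mathbb B$ is simply connected, the local liftings can be glued into a lifting $\tilde u$ on $\mathbb B$.

Assume now that $\mathcal N$ has nonpositive curvature. Then $\widetilde{\mathcal N}$ is diffeomorphic to a Euclidean space, and the nearest point projection $\Pi_n$ onto the closed ball of radius $n$ about a fixed point is $1$-Lipschitz. By (F3), $\Pi_n\circ\tilde u$ is a bounded Sobolev map with $|\nabla(\Pi_n\circ\tilde u)|\le|\nabla u|$. It equals $\tilde u$ outside a set whose measure tends to $0$. Therefore
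$$\pi\circ\Pi_n\circ\tilde u\to u\quad\text{in }W^{1,p}(\mathbb B;\mathcal N).$$
In a global chart, (F3) provides uniformly bounded smooth approximations of each $\Pi_n\circ\tilde u$. Their compositions with $\pi$ converge to $\pi\circ\Pi_n\circ\tilde u$. Thus $u\in H^{1,p}(\mathbb B;\mathcal N)$. ∎
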